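\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathbb W}
\newcommand{\D}{\mathbb D}
\newcommand{\x}{\mathbf x}
\newcommand{\ba}{\mathbf a}
\newcommand{\1}{\mathbf 1}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Uc}{\mathcal U}
\newcommand{\Cinf}{C^\infty_{\mathrm{Pol}}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

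\begin{document}

\title[Regularity of path-dependent Bellman equations]{Path-dependent Bellman equations in infinite dimension:\\ a sharp threshold for the regularity of viscosity solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The viscosity solution of a semilinear path-dependent PDE is an It\^o process along the underlying dynamics. We show that this property is lost when the covariance of the noise is controlled, even if the noise is uniformly nondegenerate and the data are smooth. For linear state equations in a Hilbert space with controlled additive noise, we construct a terminal datum, infinitely differentiable in the $L^p$ norm of the path for all $p>2$, such that the drift of the value process charges a set of times of Lebesgue measure zero. The exponent $2$ is sharp. If the data are Lipschitz in $L^p$ for some $p<2$, and the noise is finite-dimensional and uniformly elliptic, then the value function is a classical solution. A similar threshold exists for Markovian equations in Hilbert spaces. In dimension one, these results answer in the negative Peng's question on the complete representation of $G$-martingales. We also show that this representation fails generically.
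\end{abstract}

\subjclass[2020]{35R15, 35B65, 35D40, 60G65, 60H30, 93E20}
\keywords{Path-dependent partial differential equations, viscosity solutions, regularity, partial differential equations in infinite dimension, $G$-martingales}
\maketitle

\section{Introduction}

Let $T>0$, let $H$ and $K$ be real separable Hilbert spaces, and let $A$ generate a strongly continuous semigroup on $H$. On $\Lambda:=[0,T]\times C([0,T];H)$ we consider the path-dependent PDE (PPDE) of Bellman type
\begin{equation}\label{PPDE}
-\partial_tv-\langle A\x_t,\partial_\x v\rangle-\sup_{a\in U}\Big\{\langle b,\partial_\x v\rangle+\frac12\Tr\big[\sigma\sigma^*\partial^2_{\x\x}v\big]+\ell\Big\}=0,\qquad v(T,\cdot)=\xi .
\end{equation}
The coefficients $b$, $\sigma$, $\ell$ are functions of $(t,\x,a)\in\Lambda\times U$ with values in $H$, $L(K;H)$, $\R$, and the derivatives are formally those of functional It\^o calculus \cite{Dupire,CF13}. The natural solution of \eqref{PPDE} is the value function $v$ of the associated control problem. Our subject is the regularity of $v$.

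Viscosity solutions of PPDEs were introduced in \cite{EKTZ,ETZ} when $H$ is finite-dimensional, and carried over to Hilbert spaces by Cosso, Federico, Gozzi, Rosestolato and Touzi \cite{CFGRT}. For the semilinear equations which are their main object, these authors prove more than well-posedness. The viscosity solution is a mild solution, and along the state process it solves a backward SDE. It is therefore an It\^o process, which is the path-dependent form of Sobolev regularity. For \eqref{PPDE} they show that $v$ is a viscosity solution, and they note that they have no counterpart of the martingale characterization behind their semilinear theory. Uniqueness for \eqref{PPDE} has since been proved in considerable generality, with definitions of Crandall--Lions type \cite{Zhou,TZ24,TZ26}.

Much less is known about regularity. For uniformly elliptic Bellman equations on $\R^d$, the theorem of Evans and Krylov \cite{Evans,Krylov} and its extensions \cite{Safonov,Caffarelli,Wang} say that viscosity solutions are classical. For PPDEs, classical solutions are known in linear and semilinear cases with smooth data \cite{PengWang,FZ}. For fully nonlinear equations, the closest results known to us concern the first vertical derivative \cite{BLT} and partial regularity in the present variable for problems with delay \cite{dFFS}.

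The question is of interest already for the simplest equation, with $H=\R$, $A=b=\ell=0$, and a variance controlled in a compact interval of $(0,\infty)$. The value process is then a $G$-martingale \cite{Peng}. By Soner, Touzi and Zhang \cite{STZ} and Song \cite{Song11}, it is a stochastic integral minus a nondecreasing process. Peng asked whether this process is always given by a second order term $\eta$, as in \eqref{rep} below; this would make it absolutely continuous. The answer is positive for cylindrical data \cite{Peng} and for their completion in a stronger metric \cite{PSZ}; see also \cite{PengSong,Song19}. As far as we know, the general case has remained open. (If the noise can be switched off, the datum $\xi=-|\x_T|$ produces a local time. The problem is whether ellipticity, or smoothness of $\xi$, excludes singular behaviour.)

We show that neither does, and we identify the condition that does. The results are the following.
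\begin{enumerate}[(a)]
\item Let $b=\ell=0$ and $\sigma=\sigma(a)$, with $\sigma\sigma^*$ not constant. The generator $A$ is arbitrary and the noise may be cylindrical. There is a terminal datum, of class $C^\infty$ on $L^p(0,T;H)$ for every $p>2$, for which the value process is not an It\^o process: its drift charges a Cantor set of measure zero. There is also a convex and Lipschitz datum with this property (Theorem \ref{T:sing}).
\item If the noise is finite-dimensional, uniformly elliptic and regular enough with respect to $A$, and the data are Lipschitz in $L^p$ for some $p<2$, then $v$ is a classical solution (Theorem \ref{T:reg}). Here the coefficients may depend on the path, and no differentiability of the data is needed. This is false for $p=2$ (Remark \ref{R:p=2}).
\item In infinite dimension the phenomenon does not need path dependence. For Markovian equations driven in one direction $\Sigma\in H$, the threshold is the H\"older exponent $1/2$ of $t\mapsto e^{tA}\Sigma$ (Theorem \ref{T:Markov}).
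\item Peng's representation holds for the data in (b) and fails for the data in (a). It holds only on a meagre subset of $L^1_G$ (Corollary \ref{C:Peng} and Proposition \ref{P:generic}).
\end{enumerate}
Thus, for data which are regular in the supremum norm, there is no Evans--Krylov theorem on path space, and not even a Sobolev regularity theorem.

The idea of (a) is to regard the Cantor set as a menu of dates. In the second half of $[0,T]$ the controller announces a date, digit by digit, through the variance of the noise. An early date pays more, but only if tests on the path confirm that the variance has been maximal since that date. A controller who keeps a smaller variance forfeits the dates one after another, so the value falls like a Cantor function. The $k$th digit is worth about $2^{-k}$, and the corresponding test uses linear functionals of norm about $2^{k(1/2+1/p)}$ on $L^p$. This explains the condition $p>2$. The datum is smooth because all maxima and absolute values are produced by the optimization.

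For (b), we show that at parabolic scale $r$ the value function forgets the recent path up to an error $r^{1+2/p}$. If $p<2$ this error is $o(r^2)$, and the perturbation method of Safonov and Caffarelli \cite{Safonov,Caffarelli} can be applied.

Sections \ref{S:not} and \ref{S:sde} fix the notation and recall the control problem. Section \ref{S:main} contains the definitions (Subsection \ref{SS:def}) and the proofs of (a) and (b) (Subsections \ref{SS:sing} and \ref{SS:reg}). Section \ref{S:Markov} treats the Markovian case and Section \ref{S:G} treats $G$-martingales. A finite-dimensional lemma is proved in the Appendix.

\section{Notation}\label{S:not}

We write $\W:=C([0,T];H)$, and $\D$ for the space of c\`adl\`ag paths. Both carry the supremum norm $|\cdot|_\infty$. The set $\Lambda$ carries the pseudometric
\[
\mathbf d_\infty\big((t,\x),(t',\x')\big):=|t-t'|+|\x_{\cdot\wedge t}-\x'_{\cdot\wedge t'}|_\infty .
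\]
For $p\in[1,\infty]$, $t\in[0,T]$ and $\x\in\D$ we put
\[
|\x|_{t,p}:=|\x_t|+|\x|_{L^p(0,t;H)},\qquad
\x^{[t]}_s:=\begin{cases}\x_s,& s\le t,\\ e^{(s-t)A}\x_t,& s>t.\end{cases}
\]
So $\x^{[t]}$ is the path which evolves freely after time $t$.

\begin{Definition}
\begin{enumerate}[(i)]
\item $\Lip_p$ is the set of functions $\xi\colon\D\to\R$ such that, for some $C,m\ge0$ and all $\x,\x'$,
\[
|\xi(\x)-\xi(\x')|\le C(1+|\x|_\infty+|\x'|_\infty)^m\,|\x-\x'|_{T,p}.
\]
\item If $E$ is a Banach space, $\Cinf(E)$ is the set of real functions on $E$ having Fr\'echet derivatives of all orders, each of polynomial growth.
\end{enumerate}
\end{Definition}

The classes $\Lip_p$ increase with $p$, and $\Cinf(L^p(0,T;H))\subset\Lip_p$. We denote by $L_2(K;H)$ the Hilbert--Schmidt operators and by $|J|$ the length of an interval $J$.

\section{Preliminaries on controlled path-dependent SDEs in Hilbert spaces}\label{S:sde}

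Let $W$ be a cylindrical Wiener process on $K$, with augmented natural filtration $(\mathcal F_t)$. Let $U$ be a compact metric space and let $\Uc$ be the set of predictable $U$-valued processes. For $(t,\x)\in\Lambda$ and $\ba\in\Uc$, the state $X=X^{t,\x,\ba}$ equals $\x$ on $[0,t]$, and for $s\ge t$ it solves
\begin{equation}\label{SDE}
X_s=e^{(s-t)A}\x_t+\int_t^se^{(s-r)A}b(r,X,\ba_r)\,dr+\int_t^se^{(s-r)A}\sigma(r,X,\ba_r)\,dW_r .
\end{equation}
The value function is
\[
v(t,\x):=\sup_{\ba\in\Uc}\E\Big[\int_t^T\ell(r,X^{t,\x,\ba},\ba_r)\,dr+\xi(X^{t,\x,\ba})\Big].
\]
The following conditions, which are those of \cite[Sec.~6]{CFGRT}, are in force throughout.

\begin{Assumption}\label{A:0}
\begin{enumerate}[(i)]
\item The maps $b$ and $\sigma(\cdot)k$, $k\in K$, are measurable. There are $M>0$ and $\gamma_*\in[0,1/2)$ such that, for all $t$, $a$ and $s\in(0,T]$, the maps $\x\mapsto b(t,\x,a)\in H$ and $\x\mapsto s^{\gamma_*}e^{sA}\sigma(t,\x,a)\in L_2(K;H)$ are $M$-Lipschitz on $\W$ and have norm at most $M$ at $\x=0$.
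\item The function $\ell$ is measurable, and the family $\{\ell(\cdot,a)\}_{a\in U}$ is equicontinuous on $\Lambda$ with uniform polynomial growth. The function $\xi$ is continuous on $\W$ with polynomial growth.
\end{enumerate}
\end{Assumption}

\begin{Proposition}\label{P:known}
Equation \eqref{SDE} has a unique solution, and $\E|X^{t,\x,\ba}|_\infty^n\le C_n(1+|\x|_\infty)^n$ for every $n$. The function $v$ is continuous on $\Lambda$, has polynomial growth, and satisfies
\begin{equation}\label{DPP}
v(t,\x)=\sup_{\ba\in\Uc}\E\Big[\int_t^s\ell(r,X^{t,\x,\ba},\ba_r)\,dr+v(s,X^{t,\x,\ba})\Big],\qquad t\le s\le T.
\end{equation}
It is a viscosity solution of \eqref{PPDE} in the sense of \cite[Def.~6.8]{CFGRT}.
\end{Proposition}
\begin{proof}
See \cite[Th.~6.3, Props.~6.5 and 6.9]{CFGRT}, and \cite[Sec.~2.3]{FGS} for \eqref{DPP}.
\end{proof}

Let $a\in U$ be a constant control and $X=X^{t,\x,a}$. For deterministic $\x'$, the process $X^{s,\x',a}$ is independent of $\mathcal F_s$. Hence \eqref{DPP} and the flow property show that $v(s,X)+\int_t^s\ell(r,X,a)\,dr$ is a continuous supermartingale, and its supremum in absolute value is integrable. By the Doob--Meyer theorem it is a martingale minus a continuous nondecreasing process $R^{t,\x,a}$ starting from $0$. We call $R^{t,\x,a}$ the \emph{regret}.

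\section{Regularity of viscosity solutions}\label{S:main}

\subsection{Definition: Sobolev and classical solutions}\label{SS:def}

\begin{Definition}\label{D:Sob}
We say that $v$ is a \textbf{Sobolev solution} if, for all $(t,\x)\in\Lambda$ and $\ba\in\Uc$, there are predictable processes $\alpha$ and $\beta$, with $|\alpha|+|\beta|_K^2$ a.s.\ locally integrable on $[t,T)$, such that
\[
dv(s,X^{t,\x,\ba})=\alpha_s\,ds+\langle\beta_s,dW_s\rangle_K .
\]
\end{Definition}

This is the class $C^{1,2}_X(\Lambda)$ of \cite[Def.~6.6]{CFGRT} with all continuity and growth conditions removed. We take such a weak notion because we are going to disprove it. By uniqueness of the semimartingale decomposition, the regrets of a Sobolev solution are absolutely continuous.

For the strong notion, suppose that $K=\R^d$ and
\begin{equation}\label{structure}
b=\Sigma b_0,\qquad\sigma=\Sigma\sigma_0,
\end{equation}
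where $\Sigma\in L(\R^d;H)$ is fixed and $b_0$, $\sigma_0$ take values in $\R^d$, $\R^{d\times d}$. Suppose also that the data, and hence $v$, are defined for paths in $\D$. Put
\begin{align*}
\Hc(t,\x,z,\Gamma)&:=\sup_{a\in U}\Big\{b_0\cdot z+\frac12\Tr[\sigma_0\sigma_0^*\Gamma]+\ell\Big\}(t,\x,a),\\
V^{t,\x}(s,y)&:=v\big(s,\x^{[t]}+\Sigma y\1_{[s,T]}\big),\qquad (s,y)\in[t,T]\times\R^d .
\end{align*}

\begin{Definition}\label{D:class}
We say that $v$ is a \textbf{classical solution} if there are continuous functions $\partial^A_tv$, $\nabla v$, $\nabla^2v$ on $\Lambda\cap\{t<T\}$, with values in $\R$, $\R^d$ and the symmetric matrices, with the following properties.
\begin{enumerate}[(i)]
\item At every $(t,\x)$ with $t<T$, as $(s,y)\to(t,0)$,
\[
V^{t,\x}(s,y)=v+(s-t)\,\partial^A_tv+\nabla v\cdot y+\tfrac12\nabla^2v\,y\cdot y+o(s-t+|y|^2).
\]
\item At every such point, $\partial^A_tv+\Hc(t,\x,\nabla v,\nabla^2v)=0$.
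\item Along every $X=X^{t,\x,\ba}$, on $[t,T]$,
\begin{equation}\label{Ito}
dv(s,X)=\Big(\partial^A_tv+b_0\cdot\nabla v+\frac12\Tr[\sigma_0\sigma_0^*\nabla^2v]\Big)ds+\nabla v\cdot\sigma_0\,dW_s .
\end{equation}
\end{enumerate}
\end{Definition}

The three functions stand for $\partial_tv+\langle A\x_t,\partial_\x v\rangle$, $\Sigma^*\partial_\x v$ and $\Sigma^*\partial^2_{\x\x}v\,\Sigma$. If $H=\R^d$, $A=0$ and $\Sigma=I$, they are Dupire's derivatives.

\subsection{Smooth data without Sobolev solutions}\label{SS:sing}

\begin{Assumption}\label{A:sing}
We have $b=0$, $\ell=0$ and $\sigma(t,\x,a)=\sigma(a)$. The map $a\mapsto\sigma(a)^*h$ is continuous for each $h\in H$, and $a\mapsto\sigma(a)\sigma(a)^*$ is not constant.
\end{Assumption}

The last condition says that \eqref{PPDE} is not linear. Since $D(A^*)$ is dense, we can fix $e\in D(A^*)$ such that, with $\varrho(a):=\sigma(a)^*e$, the function $q(a):=|\varrho(a)|_K^2$ is not constant. We normalize $e$ and choose $a_\pm\in U$ so that
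\[
q(a_+)=\max q=1,\qquad q(a_-)=\min q=:q_-<1 .
\]
The main result of the paper is the following.

\begin{Theorem}\label{T:sing}
Let Assumption \ref{A:sing} hold and let $q_0\in[q_-,1)$. There are a compact set $\Cc\subset[0,T/2]$ of Lebesgue measure zero and a terminal datum $\xi$, belonging to $\Cinf(L^p(0,T;H))$ for every $p\in(2,\infty]$, such that
\begin{equation}\label{mass}
\E\int_0^T\1_\Cc(s)\,dR^{0,0,a}_s\ \ge\ \frac18\qquad\text{for every $a\in U$ with $q(a)\le q_0$.}
\end{equation}
In particular, $v$ is not a Sobolev solution. The same conclusions hold for a second datum, which is convex and globally Lipschitz on $L^p(0,T;H)$ for every $p\in(2,\infty]$.
\end{Theorem}

The proof needs four lemmas. We take $T=2$; for another horizon one dilates all the time intervals below by $T/2$.

Fix $\psi\in C_c^\infty(0,1)$ with $\int\psi^2=1$. For an interval $J=(u,u+h)\subset(0,T)$ put $\psi_J(s):=h^{-1/2}\psi((s-u)/h)$ and
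\[
N_J(\x):=-\int_0^T\big\langle\x_s,\ \psi_J'(s)\,e+\psi_J(s)A^*e\big\rangle\,ds .
\]

\begin{Lemma}\label{L:N}
Let $p\in(2,\infty]$ and $E:=L^p(0,T;H)$. There are $\nu\in(0,1)$ and $C>0$ such that:
\begin{enumerate}[\upshape(N1)]
\item $|N_J|_{E^*}\le C|J|^{-\nu}$;
\item $N_J(\x^{[t]})=0$ if $J\subset(t,T)$;
\item $N_J\big((X^{t,\x,\ba})^{[s]}\big)=N_J(\x^{[t]})+\int_t^s\psi_J(r)\langle\varrho(\ba_r),dW_r\rangle_K$ for $t\le s\le T$.
\end{enumerate}
\end{Lemma}
\begin{proof}
H\"older's inequality gives (N1) with $\nu=1/2+1/p$. For $r>t$ the derivative of $\langle\x^{[t]}_r,e\rangle$ is $\langle\x^{[t]}_r,A^*e\rangle$, which gives (N2). The process $\tilde X:=(X^{t,\x,\ba})^{[s]}-\x^{[t]}$ is the stochastic convolution of $\1_{[t,s]}\sigma(\ba)$. By the stochastic Fubini theorem,
\[
d\langle\tilde X_r,e\rangle=\langle\tilde X_r,A^*e\rangle\,dr+\1_{[t,s]}(r)\langle\varrho(\ba_r),dW_r\rangle_K ,
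\]
and (N3) follows by integration by parts.
\end{proof}

In the rest of this subsection we use only (N1)--(N3) and the fact that $\W$ is mapped linearly and continuously into $E$. The construction does not depend on $p$.

\smallskip\noindent\emph{Constants.} Let $c_0:=2/(1-\sqrt{q_0})\ge2$, so that $c_0\sqrt{q_0}=c_0-2$. For $k\ge0$ let $\delta_k:=2^{-k}/(k+1)$ and $S_k:=2^{-k}+\delta_k$. For $k\ge1$ let
\[
g_k:=\delta_{k-1}-2\delta_k,\qquad m_k:=S_{k-1}-S_k,\qquad\eps_k:=\frac{k^{-4}}{100\,c_0},\qquad n_k:=n_1k^9 .
\]
Then
\begin{equation}\label{const}
2^{-k}\le S_k\le2^{1-k},\qquad\sum_{j>k}m_j=S_k,\qquad m_k-S_k=g_k=\frac{2^{1-k}}{k(k+1)}\ge\frac{2^{-k}}{k^2}.
\end{equation}
Fix $\chi_0,\chi_1\in C_c^\infty(\R;[0,1])$ with disjoint supports, such that $\chi_0=1$ near $1$ and $\chi_1=1$ near $q_-$. Let $G_k$ be the mean of the squares of $n_k$ independent standard Gaussian variables. Its variance is $2/n_k$. We can therefore choose the integer $n_1$ so large that
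\begin{equation}\label{n1}
\E\chi_0(G_k)\wedge\E\chi_1(q_-G_k)\ge1-\eps_k\quad(k\ge1),\qquad\sum_{k\ge1}2^k e^{-n_k\eps_k^2/\pi}\le\frac12 .
\end{equation}

\smallskip\noindent\emph{The tests, on $[0,1]$.} Let $w$ range over the finite words in $\{0,1\}$, with length $|w|$. Put $I_\emptyset:=[0,1]$. If $|w|=k-1$, remove from $I_w$ the central open interval $J_w$ of length $g_k$. This leaves closed intervals $I_{w0}$ on the left and $I_{w1}$ on the right, each of length $\delta_k$. The set
\[
\Cc:=\bigcap_k\bigcup_{|w|=k}I_w
\]
has measure $\lim_k 2^k\delta_k=0$. For $|w|=k-1$, cut $J_w$ into $n_k$ equal intervals, call $N_{w,1},\dots,N_{w,n_k}$ the corresponding functionals $N_J$, and put
\[
Z_w:=\frac{\sqrt{\pi/2}}{n_k}\sum_{i=1}^{n_k}|N_{w,i}| .
\]

\smallskip\noindent\emph{The messages, on $[1,2]$.} Let $\tau_k:=2-1/k$. Cut $(\tau_k,\tau_{k+1})$ into $2n_k$ equal intervals, and call $N'_{k,1},\dots,N'_{k,2n_k}$ the corresponding functionals, from left to right. The first half carries a digit and the second half carries $n_k$ signs:
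\[
\chi_{k,j}:=\chi_j\Big(\frac1{n_k}\sum_{i=1}^{n_k}(N'_{k,i})^2\Big)\quad(j=0,1),\qquad
\vartheta_{k,i}:=\frac{2(N'_{k,n_k+i})^2-1-q_-}{1-q_-}\quad(1\le i\le n_k).
\]
Put $\Pi_\emptyset:=1$ and $\Pi_w:=\prod_{j\le|w|}\chi_{j,w_j}$. The terminal datum is $\xi:=\sum_{k\ge1}\xi_k$, where
\begin{equation}\label{xi}
\xi_k:=m_k\sum_{|w|=k-1}\Big(c_0\,\Pi_{w0}\,\frac{\sqrt{\pi/2}}{n_k}\sum_{i=1}^{n_k}\vartheta_{k,i}N_{w,i}+(c_0-1)\,\Pi_{w1}\Big).
\end{equation}

\begin{Lemma}\label{L:smooth}
For every $j\ge0$ there is $C_j$ such that
\[
|D^j\xi_k(\x)|\le C_j\,k^{C_j}\,2^{-(1-\nu)k}(1+|\x|_E)^{j+3},\qquad k\ge1,\ \x\in E.
\]
Consequently $\xi\in\Cinf(E)$.
\end{Lemma}
\begin{proof}
By (N1), for $|w|=k-1$,
\begin{equation}\label{norms}
|N'_{k,i}|_{E^*}\le Ck^{11},\qquad|N_{w,i}|_{E^*}\le Ck^{11}2^{\nu k}.
\end{equation}
If $|w|=k$, then $\Pi_w$ is a product of $k$ factors with values in $[0,1]$. The derivative of order $j\ge1$ of each factor is bounded by $C_jk^{C_j}(1+|\x|_E)^j$. By Leibniz' rule, a bound of the same form holds for $\Pi_w$. Since $\chi_0$ and $\chi_1$ have disjoint supports, each point of $E$ has a neighbourhood on which at most one of the functions $\Pi_w$, $|w|=k$, is not identically zero. The estimate now follows from \eqref{norms} and $m_k\le2^{2-k}$. It is summable in $k$.
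\end{proof}

By (N2) and (N3), the variables $\chi_{k,j}(X^{\tau_k,\x,\ba})$ do not depend on $\x$. For $y=(y_0,y_1)\in[0,\infty)^2$ define
\[
\Mc_k(y):=\sup_{\ba\in\Uc}\E\big[(y_0\chi_{k,0}+y_1\chi_{k,1})(X^{\tau_k,0,\ba})\big].
\]
This function is an approximate maximum.

\begin{Lemma}\label{L:max}
The function $\Mc_k$ is convex, nondecreasing in each variable, and $1$-Lipschitz for the maximum norm. It satisfies
\begin{equation}\label{max1}
(1-\eps_k)\max(y_0,y_1)\le\Mc_k(y)\le\max(y_0,y_1).
\end{equation}
If $y_j-y_{1-j}\ge g>0$, and $y'$ is obtained from $y$ by adding $\Delta\ge0$ to $y_j$, then
\begin{equation}\label{max2}
\Mc_k(y')-\Mc_k(y)\ge(1-\eps_ky_j/g)\,\Delta .
\end{equation}
\end{Lemma}
\begin{proof}
We have $\Mc_k(y)=\max_\pi\pi\cdot y$, where $\pi$ ranges over a compact subset of $\{\pi_0,\pi_1\ge0,\ \pi_0+\pi_1\le1\}$. By \eqref{n1}, the constant control $a_+$ gives a point with $\pi_0\ge1-\eps_k$, and $a_-$ gives a point with $\pi_1\ge1-\eps_k$. This proves everything except \eqref{max2}. If $\pi$ is a maximizer for $y$, then
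\[
(1-\eps_k)y_j\le\pi\cdot y\le y_j-(1-\pi_j)g .
\]
Hence $\pi_j\ge1-\eps_ky_j/g$, and $\Mc_k(y')\ge\pi\cdot y'=\Mc_k(y)+\pi_j\Delta$.
\end{proof}

Given $l\ge1$, put $Y_w^{(l)}:=0$ for $|w|=l$, and define $Y^{(l)}_w$ for shorter words by the recursion
\begin{equation}\label{rec}
Y_w=\Mc_k\big(c_0m_kZ_w+Y_{w0},\ (c_0-1)m_k+Y_{w1}\big),\qquad|w|=k-1 .
\end{equation}
The functions $Y_w^{(l)}$ increase with $l$, and they are convex functions of the variables $N_{u,i}$. By \eqref{max1} and \eqref{norms}, their limits $Y_w$ are finite on $E$. These limits satisfy \eqref{rec}. Moreover,
\[
|Y_\emptyset(\x)-Y_\emptyset(\x')|\le c_0\sum_km_k\max_{|w|=k-1}|Z_w(\x)-Z_w(\x')|\le C|\x-\x'|_E .
\]
Thus $Y_\emptyset$ is convex and Lipschitz. It is the second datum in Theorem \ref{T:sing}.

\begin{Lemma}\label{L:value}
For either of the terminal data $\xi$ and $Y_\emptyset$,
\[
v(t,\x)=\E\,Y_\emptyset\big((X^{t,\x,a_+})^{[1]}\big),\qquad t\in[0,1].
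\]
\end{Lemma}
\begin{proof}
\emph{Step I: $t=1$.} For the datum $Y_\emptyset$ the claim follows from (N3). Let $v^{(l)}$ be the value function for the datum $\xi_1+\dots+\xi_l$. We show by backward induction on $k=l+1,\dots,1$ that
\begin{equation}\label{ind}
v^{(l)}(\tau_k,\x)=\Big(\sum_{j<k}\xi_j+\sum_{|w|=k-1}\Pi_wY_w^{(l)}\Big)(\x^{[\tau_k]}).
\end{equation}
For $k=l+1$ this follows from (N3). Assume \eqref{ind} for $k+1$, and apply \eqref{DPP} to the two halves of $[\tau_k,\tau_{k+1}]$.

On the second half, the noise affects only the variables $\vartheta_{k,i}$, and they enter linearly. By (N2), (N3) and the It\^o isometry, $\E\vartheta_{k,i}\in[-1,1]$ for every control. The value $\pm1$ is attained by using $a_\pm$ on the corresponding interval. So each $\vartheta_{k,i}$ contributes the absolute value of its coefficient. At most one $\Pi_{w0}$ is nonzero, and therefore the value at the midpoint is
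\[
\sum_{j<k}\xi_j+\sum_{|w|=k-1}\Pi_w\Big[\chi_{k,0}\big(c_0m_kZ_w+Y^{(l)}_{w0}\big)+\chi_{k,1}\big((c_0-1)m_k+Y^{(l)}_{w1}\big)\Big],
\]
evaluated on the freely continued path.

On the first half, the noise affects only $\chi_{k,0}$ and $\chi_{k,1}$. Again at most one $\Pi_w$ is nonzero, so the definition of $\Mc_k$ gives \eqref{ind} for $k$.

Take $k=1$ and let $l\to\infty$, using Lemma \ref{L:smooth} with $j=0$. We obtain $v(1,\x)=Y_\emptyset(\x^{[1]})$.

\emph{Step II: $t<1$.} By \eqref{DPP} it remains to show that $a_+$ maximizes $\E Y_\emptyset((X^{t,\x,\ba})^{[1]})$. This is a classical comparison in the convex order (cf.\ \cite{Hajek}). Enlarge the probability space with a real Brownian motion $W'$ independent of $W$, and put
\[
\beta_s:=\int_t^s\langle\varrho(\ba_r),dW_r\rangle_K,\qquad\beta'_s:=\int_t^s\sqrt{1-q(\ba_r)}\,dW'_r .
\]
By L\'evy's theorem, $\beta+\beta'$ is a standard Brownian motion. Hence the family
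\[
N_J(\x^{[t]})+\int_t^1\psi_J\,d(\beta+\beta'),
\]
indexed by $J$, has the law of the family in (N3) for the control $a_+$. Its conditional expectation given $W$ is the family in (N3) for the control $\ba$. Apply Jensen's inequality to $Y^{(l)}_\emptyset$ and let $l\to\infty$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:sing}}]
Fix $a$ with $q(a)\le q_0$, and put $\bar v(t):=\E\,v(t,X^{0,0,a})$. The measure $\mu:=\E\,dR^{0,0,a}$ satisfies $\mu([t,t'])=\bar v(t)-\bar v(t')$. We shall prove that
\begin{equation}\label{goal}
\mu(I_w)\ge2^{-|w|}/8\qquad\text{for every word }w .
\end{equation}
Summing over $|w|=k$ and letting $k\to\infty$ then gives \eqref{mass}.

\emph{Step I: a monotone representation.} Let $t\in\Cc$. Each $J_w$ lies entirely on one side of $t$. Put $\kappa_w(t):=\sqrt{q(a)}$ if it lies on the left, and $\kappa_w(t):=1$ if it lies on the right. By Lemma \ref{L:value} and (N3), $\bar v(t)$ is the expectation of $Y_\emptyset$ when the $N_{w,i}$ are independent centred Gaussian variables with standard deviations $\kappa_w(t)$.

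Let $\zeta_w$ be defined as $Z_w$, but from one fixed family of independent standard Gaussian variables. Let $Y_w(t)$ be obtained from \eqref{rec}, by the same limit $l\to\infty$, with $Z_w=\kappa_w(t)\zeta_w$. Then $\bar v(t)=\E Y_\emptyset(t)$, and each $Y_w(t)$ is pathwise nonincreasing in $t\in\Cc$.

For $|w|=k-1$, the variable $\zeta_w$ has mean $1$ and is a Lipschitz function of the Gaussian variables with constant $\sqrt{\pi/(2n_k)}$. Gaussian concentration gives
\[
\mathbb P(|\zeta_w-1|>\eps_k)\le2e^{-n_k\eps_k^2/\pi}.
\]
By \eqref{n1}, the event
\[
\Omega_0:=\big\{|\zeta_w-1|\le\eps_{|w|+1}\text{ for all }w\big\}
\]
has probability at least $1/2$. Fix $w$, and write $k:=|w|$ and $I_w=[t,t']$. Both endpoints belong to $\Cc$. To prove \eqref{goal}, it is enough to show that
\begin{equation}\label{goal2}
Y_\emptyset(t)-Y_\emptyset(t')\ge2^{-k}/4\qquad\text{on }\Omega_0 .
\end{equation}
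From now on we work on $\Omega_0$.

\emph{Step II: comparison with an exact maximum.} For $s\in\Cc$, let $\bar Y_u(s)$ be defined as $Y_u(s)$, with every $\zeta$ replaced by $1$ and every $\Mc_j$ replaced by the maximum. It is the largest total reward along an infinite branch issuing from $u$. At level $j$, the digit $1$ earns $(c_0-1)m_j$. The digit $0$ earns $c_0m_j$ if the corresponding gap lies to the right of $s$, and at most $(c_0-2)m_j$ otherwise. In particular,
\begin{equation}\label{bar}
(c_0-1)S_{|u|}\le\bar Y_u(s)\le c_0S_{|u|},\qquad\bar Y_w(t)=c_0S_k,\qquad\bar Y_w(t')=(c_0-1)S_k .
\end{equation}
Since all $\zeta_u\le2$, both arguments of $\Mc_j$ in \eqref{rec} are at most $2c_0S_{j-1}\le8c_02^{-j}$. At level $j$, replacing $\Mc_j$ by the maximum costs at most $8c_02^{-j}\eps_j$, by \eqref{max1}. Replacing $\zeta_u$ by $1$ costs at most $c_0m_j\eps_j\le4c_02^{-j}\eps_j$. Hence, for $|u|=j-1$, the number $Y_u(s)$ and the two arguments of $\Mc_j$ which define it differ from their barred counterparts by at most
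\begin{equation}\label{err}
\sum_{i\ge j}12c_02^{-i}\eps_i\le24c_02^{-j}\eps_j\le\frac{2^{-j}}{4j^4}\le\frac{g_j}4 .
\end{equation}
With $j=k+1$, \eqref{bar} and \eqref{err} give
\begin{equation}\label{start}
Y_w(t)-Y_w(t')\ge S_k-2^{-k-2}\ge2^{-k-1}.
\end{equation}

\emph{Step III: propagation to the root.} For $0\le j\le k$, let $w^j:=w_1\cdots w_j$ and
\[
\Delta_j:=Y_{w^j}(t)-Y_{w^j}(t')\ge0 .
\]
We have $\kappa_u(t)=\kappa_u(t')$ unless $u$ begins with $w$. Fix $1\le j\le k$, and let $(y_0,y_1)$ be the arguments of $\Mc_j$ which define $Y_{w^{j-1}}(t')$. The arguments which define $Y_{w^{j-1}}(t)$ are obtained by adding $\Delta_j$ to $y_{w_j}$.

Let $(\bar y_0,\bar y_1)$ be the barred counterparts of $(y_0,y_1)$. If $w_j=0$, the gap $J_{w^{j-1}}$ lies to the right of $t'$. By \eqref{bar} and \eqref{const},
\[
\bar y_0-\bar y_1\ge\big[c_0m_j+(c_0-1)S_j\big]-\big[(c_0-1)m_j+c_0S_j\big]=g_j .
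\]
If $w_j=1$, the gap lies to the left of $t'$, and
\[
\bar y_1-\bar y_0\ge\big[(c_0-1)m_j+(c_0-1)S_j\big]-\big[(c_0-2)m_j+c_0S_j\big]=g_j .
\]
In both cases \eqref{err} gives $y_{w_j}-y_{1-w_j}\ge g_j/2$. By \eqref{max2},
\[
\Delta_{j-1}\ge\Big(1-\frac{16c_02^{-j}\eps_j}{g_j}\Big)\Delta_j\ge\Big(1-\frac1{6j^2}\Big)\Delta_j .
\]
The product of these factors is at least $1-\pi^2/36>1/2$. So $\Delta_0\ge\Delta_k/2$, and \eqref{goal2} follows from \eqref{start}.
\end{proof}

\subsection{Classical solutions below the exponent $2$}\label{SS:reg}

\begin{Assumption}\label{A:reg}
We have $K=\R^d$ and \eqref{structure} holds. There are $p\in[1,2)$, $\theta\in(1/2,1]$, $\kappa\in(0,1]$ and $\lambda,L>0$ with the following properties.
\begin{enumerate}[(i)]
\item $|e^{tA}\Sigma-\Sigma|\le Lt^\theta$ for $t\in[0,T]$.
\item The map $f:=(b_0,\sigma_0,\ell)$ is defined on $[0,T]\times\D\times U$, is continuous in $a$, and is bounded by $L$. Moreover $\sigma_0\sigma_0^*\ge\lambda I$.
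\item For all $t\le s$, $\x,\x'\in\D$ and $a\in U$,
\begin{align*}
|f(t,\x,a)-f(t,\x',a)|&\le L|\x-\x'|_{t,p},\\
|f(s,\x^{[t]},a)-f(t,\x,a)|&\le L(1+|\x|_\infty)(s-t)^{\kappa/2}.
\end{align*}
\item $\xi\in\Lip_p$.
\end{enumerate}
\end{Assumption}

Condition (i) holds if the range of $\Sigma$ lies in $D(A)$, in particular if $H$ is finite-dimensional.

\begin{Remark}\label{R:cont}
Let $\varphi$ be a function on $[0,T]\times\D$. Suppose that, uniformly in $t$ and on bounded sets of paths, $\varphi(t,\cdot)$ is Lipschitz for $|\cdot|_{t,p}$ and $\varphi(s,\x^{[t]})-\varphi(t,\x)\to0$ as $s-t\downarrow0$. Then $(t,\x)\mapsto\varphi(t,\x+\Sigma y\1_{[t,T]})$ is continuous on $\Lambda$ for each $y\in\R^d$. Indeed, for $t\le t'$, the $|\cdot|_{t',p}$-distance between $(\x+\Sigma y\1_{[t,T]})^{[t]}$ and $\x'+\Sigma y\1_{[t',T]}$ is at most
\[
\big|e^{(t'-t)A}(\x_t+\Sigma y)-\x'_{t'}-\Sigma y\big|+C\,\mathbf d_\infty\big((t,\x),(t',\x')\big)+C(t'-t)^{1/p},
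\]
with $C$ locally bounded. This tends to zero when either point is fixed and the other tends to it. Taking $y=0$, we see that Assumption \ref{A:reg} implies Assumption \ref{A:0} and that $\Hc$ is continuous.
\end{Remark}

In this subsection, $\omega$ denotes a weight of the form $C(1+|\x|_\infty)^m$, and $\omega_y$ a weight of the form $C(1+|\x|_\infty+|y|)^m$. The constants $C$ and $m$ depend only on the data and may change from line to line. We put $\rho:=\sqrt{T-t}$.

\begin{Theorem}\label{T:reg}
Let Assumption \ref{A:reg} hold. Then $v$ is a classical solution, with
\[
|\nabla v|\le\omega,\qquad|\partial_t^Av|+|\nabla^2v|\le\omega/\rho .
\]
There is $\alpha\in(0,1)$ such that, for all $(s,y)\in[t,T]\times\R^d$, the remainder in Definition \ref{D:class}(i) is bounded by
\begin{equation}\label{remainder}
\omega_y\,\rho^{-1-\alpha}\big(|y|+\sqrt{s-t}\big)^{2+\alpha}.
\end{equation}
\end{Theorem}

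We use the following finite-dimensional lemma, proved in the Appendix. Let $Q_r:=[0,r^2)\times\{|y|<r\}$. Let $\bar\alpha\in(0,1)$ be the Evans--Krylov exponent for convex operators with the dimension and the ellipticity constants of $\Hc$.

\begin{Lemma}\label{L:iter}
Let $F$ be a convex function of a symmetric matrix with these ellipticity constants, and let $\gamma\in(1,2+\bar\alpha)$, $\gamma\neq2$. Let $V\colon Q_{r_0}\to\R$ and $N>0$ satisfy
\[
\sup_{Q_{r_0}}|V-V(0,0)|+r_0^2|F(0)|\le Nr_0^\gamma .
\]
Suppose that for each $r\le r_0$ there is a continuous viscosity solution $h_r$ of $\partial_sh+F(D^2h)=0$ in $Q_r$ with $|V-h_r|\le Nr^\gamma$ on $Q_r$. Then there are $z\in\R^d$ and a symmetric matrix $\Gamma$, with $\Gamma=0$ if $\gamma<2$, such that $r_0|z|+r_0^2|\Gamma|\le CNr_0^\gamma$ and
\[
\big|V(s,y)-V(0,0)-z\cdot y-\tfrac12\Gamma y\cdot y+F(\Gamma)s\big|\le CN(|y|+\sqrt s)^\gamma\qquad\text{on }Q_{r_0}.
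\]
The constant $C$ depends only on $d$, $\gamma$ and the ellipticity constants.
\end{Lemma}

We first extend $v$ to c\`adl\`ag paths. For $\x\in\D$, equation \eqref{SDE} is solved by the usual contraction argument. Since $p\le2$, the It\^o isometry and Gronwall's lemma give
\[
\E|X^{t,\x,\ba}-X^{t,\x',\ba}|^2_{s,p}\le C|\x-\x'|^2_{t,p},\qquad s\in[t,T].
\]
Hence $v$ is defined on $[0,T]\times\D$, and
\begin{equation}\label{vLip}
|v(t,\x)-v(t,\x')|\le C(1+|\x|_\infty+|\x'|_\infty)^m|\x-\x'|_{t,p}.
\end{equation}
Every $\x\in\D$ is a $|\cdot|_{t,p}$-limit of uniformly bounded continuous paths. So \eqref{DPP} also holds on $\D$.

Fix $(t,\x)\in[0,T)\times\D$ and write $V:=V^{t,\x}$. Let $r\in(0,\rho]$, $\tau:=t+r^2$, $s\in[t,\tau]$ and $|y|\le r$. For $\ba\in\Uc$, let $X$ be the state started at time $s$ from $\x^{[t]}+\Sigma y\1_{[s,T]}$, and put
\[
Y_u:=y+\int_s^ub_0(u',X,\ba_{u'})\,du'+\int_s^u\sigma_0(u',X,\ba_{u'})\,dW_{u'} .
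\]
We write $\|\cdot\|_n$ for the norm of $L^n(\Omega)$. The next lemma is the only place where the thresholds $p<2$ and $\theta>1/2$ are used.

\begin{Lemma}\label{L:forget}
Let $\alpha_0:=\min(2/p-1,\,2\theta-1)>0$. For $n\ge2$ and $u\in[s,\tau]$,
\begin{equation}\label{forget}
\big\||X-\x^{[t]}|_{u,p}\big\|_n\le C_nr,\qquad\big\||X-\x^{[t]}-\Sigma Y_\tau\1_{[\tau,T]}|_{\tau,p}\big\|_n\le C_nr^{2+\alpha_0}.
\end{equation}
Consequently,
\begin{equation}\label{aDPP}
\Big|V(s,y)-\sup_{\ba\in\Uc}\E\Big[V(\tau,Y_\tau)+\int_s^\tau\ell(u,X,\ba_u)\,du\Big]\Big|\le\omega\,r^{2+\alpha_0}.
\end{equation}
\end{Lemma}
\begin{proof}
The difference $X-\x^{[t]}$ vanishes before $s$. For $u\ge s$ it equals
\[
e^{(u-s)A}\Sigma y+\int_s^ue^{(u-u')A}\Sigma\,dY_{u'} .
\]
By Burkholder's inequality, its $L^n$ norm is at most $C_nr$ for $u\le\tau$. By Minkowski's inequality,
\[
\big\||X-\x^{[t]}|_{L^p(0,\tau;H)}\big\|_n\le C_nr^{1+2/p}.
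\]
Subtracting $\Sigma Y_\tau$ at $u=\tau$ replaces each operator $e^{hA}\Sigma$ by $e^{hA}\Sigma-\Sigma$, whose norm is at most $Lr^{2\theta}$. Hence
\[
\|X_\tau-\x^{[t]}_\tau-\Sigma Y_\tau\|_n\le C_nr^{1+2\theta}.
\]
This proves \eqref{forget}. Then \eqref{aDPP} follows from \eqref{DPP} and \eqref{vLip}.
\end{proof}

For $\gamma\in[1,2)$, let $(\mathrm H_\gamma)$ be the following statement: for every $(t,\x)\in[0,T)\times\D$ there is $z(t,\x)\in\R^d$, with $|z(t,\x)|\le\omega$, such that on $[t,T]\times\R^d$
\[
|V^{t,\x}(s,y)-v(t,\x)-z(t,\x)\cdot y|\le\omega_y\,\rho^{1-\gamma}\big(|y|+\sqrt{s-t}\big)^\gamma .
\]
Statement $(\mathrm H_1)$ holds with $z=0$. This follows from \eqref{vLip} and from \eqref{aDPP} with $(s,y)=(t,0)$.

\begin{Lemma}\label{L:freeze}
Assume $(\mathrm H_\gamma)$, and let $\gamma\le\gamma'\le\min(\gamma+\kappa,2+\alpha_0)$. Put $F:=\Hc(t,\x,z(t,\x),\cdot)$. For each $r\le\rho/2$ there is a continuous viscosity solution $h_r$ of $\partial_sh+F(D^2h)=0$ in $(t,0)+Q_r$ such that, on this set,
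\[
|V-h_r|\le\omega\,\rho^{1-\gamma'}r^{\gamma'} .
\]
\end{Lemma}
\begin{proof}
Put $\phi:=V(\tau,\cdot)$ and $\tilde z(y'):=z(\tau,\x^{[t]}+\Sigma y'\1_{[\tau,T]})$. Since $T-\tau\ge\rho^2/2$, statement $(\mathrm H_\gamma)$ at time $\tau$ gives
\begin{equation}\label{T1}
|\phi(y'+\eta)-\phi(y')-\tilde z(y')\cdot\eta|\le\omega_{|y'|+|\eta|}\,\rho^{1-\gamma}|\eta|^\gamma,\qquad y',\eta\in\R^d.
\end{equation}
Apply \eqref{T1} to the pairs $(0,y')$, $(0,y'+\eta)$ and $(y',\eta)$, with $|\eta|=|y'|$. This yields
\[
|\tilde z(y')-\tilde z(0)|\le\omega_{y'}\rho^{1-\gamma}|y'|^{\gamma-1}.
\]
Next compare \eqref{T1}, for $y'=0$ and $|\eta|=r$, with $(\mathrm H_\gamma)$ for $(t,\x)$ at the points $(\tau,\eta)$ and $(\tau,0)$. This yields
\[
|\tilde z(0)-z(t,\x)|\le\omega\rho^{1-\gamma}r^{\gamma-1}.
\]
Altogether,
\begin{equation}\label{T2}
|\phi(y'+\eta)-\phi(y')-z(t,\x)\cdot\eta|\le\omega_{|y'|+|\eta|}\,\rho^{1-\gamma}(r+|y'|+|\eta|)^{\gamma-1}|\eta| .
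\end{equation}

Now freeze the coefficients. Put $\bar Y:=y+\int_s^\tau\sigma_0(t,\x,\ba_u)\,dW_u$ and
\[
h_r(s,y):=\sup_{\ba\in\Uc}\E\Big[\phi(\bar Y)+\int_s^\tau\big(\ell+z(t,\x)\cdot b_0\big)(t,\x,\ba_u)\,du\Big].
\]
This is the value function of a standard control problem in $\R^d$, whose terminal datum is continuous with polynomial growth. It is therefore a continuous viscosity solution of $\partial_sh+F(D^2h)=0$ (see \cite[Ch.~V]{FS}).

By Assumption \ref{A:reg}(iii) and \eqref{forget}, for each $n\ge2$,
\[
\|f(u,X,\ba_u)-f(t,\x,\ba_u)\|_n\le\omega r^\kappa,\qquad u\in[s,\tau].
\]
Hence $\|\bar Y\|_n\le C_nr$, $\|Y_\tau-\bar Y\|_n\le\omega r^{1+\kappa}$, and
\[
\Big|\E[Y_\tau-\bar Y]-\E\int_s^\tau b_0(t,\x,\ba_u)\,du\Big|\le\omega r^{2+\kappa}.
\]
Apply \eqref{T2} with $y'=\bar Y$ and $\eta=Y_\tau-\bar Y$, take expectations, and use \eqref{aDPP}. We obtain
\[
|V(s,y)-h_r(s,y)|\le\omega\big(\rho^{1-\gamma}r^{\gamma+\kappa}+r^{2+\kappa}+r^{2+\alpha_0}\big).
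\]
Since $r\le\rho\le\sqrt T$, the claim follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T:reg}}]
\emph{Step I: the expansion.} Fix $0<\alpha<\min(\alpha_0,\bar\alpha,\kappa)$ and numbers
\[
1=\gamma_0<\gamma_1<\dots<\gamma_J<2<\gamma_{J+1}=2+\alpha
\]
whose consecutive differences are at most $\kappa$. Necessarily $J\ge1$.

Suppose that $(\mathrm H_{\gamma_j})$ holds, and put $\gamma':=\gamma_{j+1}$. By Lemma \ref{L:freeze}, $(\mathrm H_1)$ and the bound $|F(0)|\le\omega$, Lemma \ref{L:iter} applies with $r_0=\rho/2$ and $N=\omega\rho^{1-\gamma'}$. It gives $z$ and $\Gamma$, with $|z|\le\omega$ and $|\Gamma|\le\omega/\rho$, such that on $(t,0)+Q_{\rho/2}$
\begin{equation}\label{exp}
\big|V(s,y)-v(t,\x)-z\cdot y-\tfrac12\Gamma y\cdot y+F(\Gamma)(s-t)\big|\le\omega_y\rho^{1-\gamma'}\big(|y|+\sqrt{s-t}\big)^{\gamma'} .
\end{equation}
Outside this cylinder we have $|y|+\sqrt{s-t}\ge\rho/2$. There \eqref{exp} follows from $(\mathrm H_1)$ and the bounds on $z$ and $\Gamma$.

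If $\gamma'<2$, then $\Gamma=0$ and the term $F(0)(s-t)$ can be absorbed in the right-hand side. So $(\mathrm H_{\gamma'})$ holds. By induction we reach \eqref{exp} with $\gamma'=2+\alpha$. At this last step, the vector $z$ in \eqref{exp} coincides with the vector used to define $F$, because $\gamma_J>1$ and both equal $D_yV(t,0)$. Define
\[
\nabla v:=z,\qquad\nabla^2v:=\Gamma,\qquad\partial^A_tv:=-\Hc(t,\x,z,\Gamma).
\]
This gives (i) and (ii) of Definition \ref{D:class}, the bound \eqref{remainder}, and the bounds on the derivatives.

\emph{Step II: continuity.} By \eqref{vLip}, $(\mathrm H_1)$ and Remark \ref{R:cont}, the map $(t,\x)\mapsto V^{t,\x}(t,y)$ is continuous on $\Lambda$ for each $y$. By \eqref{remainder}, $\nabla v$ and $\nabla^2v$ are limits of first and second difference quotients of these maps, locally uniformly on $\{t<T\}$. So they are continuous, and then so is $\partial^A_tv$.

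\emph{Step III: It\^o's formula.} Let $X=X^{t,\x,\ba}$ and $dY=b_0\,du+\sigma_0\,dW$ along $X$. Let $s<T$, and let $(s_i)$ be a uniform partition of $[t,s]$ with step $h$. The proof of \eqref{forget} uses only the boundedness of $b_0$ and $\sigma_0$. So \eqref{forget} applies on $[s_i,s_{i+1}]$, with the random initial path $X$ and $y=0$. Write $\Delta_iY:=Y_{s_{i+1}}-Y_{s_i}$. By \eqref{vLip} and \eqref{remainder},
\[
v(s_{i+1},X)-v(s_i,X)=h\,\partial^A_tv+\nabla v\cdot\Delta_iY+\tfrac12\nabla^2v\,\Delta_iY\cdot\Delta_iY+\epsilon_i,\qquad\E|\epsilon_i|\le Ch^{1+\alpha/2}.
\]
Here the derivatives are evaluated at $(s_i,X)$, and $C$ depends on $\x$ and $T-s$. Sum over $i$ and let $h\to0$. The integrands are continuous and adapted, so the sums converge in probability, and we obtain \eqref{Ito} on $[t,s]$. Finally let $s\uparrow T$, using the continuity of $v$ and the integrability of $(T-s)^{-1/2}$.
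\end{proof}

\begin{Remark}\label{R:p=2}
Theorem \ref{T:reg} is false for $p=2$. Let $H=K=\R$, $A=b=\ell=0$, $U=[q_-,1]$ with $0<q_-<1$, and $\sigma(a)=\sqrt a$. Take
\[
\xi(\x):=\int_0^Tg(s)|\x_s|\,ds,\qquad g(s):=\frac{1}{\sqrt s\,(1+\log(T/s))}.
\]
Since $g\in L^2(0,T)$, we have $\xi\in\Lip_2$. As $\xi$ is convex, the argument in Step II of Lemma \ref{L:value} gives $V^{0,0}(0,y)=\int_0^Tg(s)\,\E|y+W_s|\,ds$. By Fatou's lemma, the lower limit of the second difference quotients at $y=0$ is at least $\int_0^Tg(s)\sqrt{2/(\pi s)}\,ds=\infty$.

So, for this equation, all data in $\Lip_p$ give classical solutions if and only if $p<2$. For $p>2$, even smooth data may fail to give Sobolev solutions.
\end{Remark}

\section{The Markovian case}\label{S:Markov}

Let $K=\R$, $U=[q_-,1]$ with $0<q_-<1$, $b=\ell=0$ and $\sigma(a)=\sqrt a\,\Sigma$ with $\Sigma\in H$. Let $\xi(\x)=g(\x_T)$. Then $v$ depends only on $(t,\x_t)$, and \eqref{PPDE} becomes
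\begin{equation}\label{Markov}
-\partial_tv-\langle Ax,Dv\rangle-\frac12\sup_{a\in U}a\,\langle D^2v\,\Sigma,\Sigma\rangle=0,\qquad v(T,\cdot)=g .
\end{equation}
If $A=0$, this is a family of one-dimensional uniformly parabolic equations. In general, the regularity depends on how fast the semigroup moves $\Sigma$.

\begin{Theorem}\label{T:Markov}
Consider the condition $|e^{tA}\Sigma-\Sigma|\le Lt^\theta$, $t\in[0,T]$.
\begin{enumerate}[\upshape(i)]
\item If it holds for some $\theta\in(1/2,1]$, then $v$ is a classical solution of \eqref{Markov} for every Lipschitz $g$ and every $g\in\Cinf(H)$.
\item For each $\theta\in(0,1/2)$ there are a Hilbert space $H$, a semigroup of isometries, a vector $\Sigma$ satisfying the condition, and a weakly sequentially continuous $g\in\Cinf(H)$, such that $v$ is not a Sobolev solution.
\end{enumerate}
\end{Theorem}
\begin{proof}
Part (i) is a case of Theorem \ref{T:reg}.

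For (ii), let $\nu:=\theta+1/2<1$. Let $H$ be the closed subspace of the Sobolev space $H^{-\nu}(\R)$ formed by the distributions supported in $[0,\infty)$. Let $e^{tA}$ be the shift to the right by $t$, and let $\Sigma$ be the Dirac mass at $0$. Then
\[
|e^{tA}\Sigma-\Sigma|^2=c\int_\R|e^{itk}-1|^2(1+k^2)^{-\nu}dk\le Ct^{2\nu-1}=Ct^{2\theta}.
\]
Take $E:=H$, and map $\W$ into $E$ by $\x\mapsto\x_T$. Let $N_J(x)$ be the action of the distribution $x$ on the test function $\psi_J(T-\cdot)$.

Since $|\psi_J|_{H^\nu}\le C|J|^{-\nu}$, property (N1) holds. The distribution $e^{(T-t)A}\x_t$ is supported in $[T-t,\infty)$, which gives (N2). Finally $N_J(e^{(T-r)A}\Sigma)=\psi_J(r)$, which gives (N3) with $\varrho(a)=\sqrt a$.

The construction of Subsection \ref{SS:sing} now yields $g\in\Cinf(H)$ for which \eqref{mass} holds. Each term \eqref{xi} is a continuous function of finitely many linear functionals, and the series converges uniformly on bounded sets. Hence $g$ is weakly sequentially continuous.
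\end{proof}

In (ii), the noise has rank one, $A$ is maximal dissipative, and $g$ is $B$-continuous. So the loss of regularity occurs even under the structural conditions of the standard theory of viscosity solutions in Hilbert spaces (see \cite[Sec.~5]{CFGRT} and \cite[Ch.~3]{FGS}).

\section{On the representation of $G$-martingales}\label{S:G}

We return to the one-dimensional equation of Remark \ref{R:p=2}. Let $B$ be the canonical process on $\{\x\in\W\colon\x_0=0\}$, and let $P^\ba$ be the law of $X^{0,0,\ba}$. Put $G(\eta):=\frac12\max_{a\in U}a\eta$ and
\[
R_t(\eta):=\int_0^tG(\eta_s)\,ds-\frac12\int_0^t\eta_s\,d\langle B\rangle_s .
\]
Then $0\le dR_t(\eta)\le|\eta_t|\,dt$. We use the $G$-expectation $\hat\E$, its conditional versions $\hat\E_t$, and the spaces $L^r_G$ and $M^r_G$, as defined in \cite{Peng}. Peng's question is whether every sufficiently integrable $\xi\in L^1_G$ has the \emph{complete representation}
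\begin{equation}\label{rep}
\xi=c+\int_0^TZ_s\,dB_s-R_T(\eta),\qquad c\in\R,\quad Z\in M^2_G,\quad\eta\in M^1_G .
\end{equation}
We recall the following facts from \cite{DHP} and \cite[Chs.~3, 4 and 6]{Peng}.
\begin{enumerate}[(G1)]
\item We have $\hat\E=\sup_{\ba}\E^{P^\ba}$, and $\hat\E_t$ is a contraction of $L^1_G$. A continuous $\xi$ of polynomial growth belongs to every $L^r_G$, and $\hat\E_t[\xi]=v(t,B)$.
\item If \eqref{rep} holds, then $\hat\E_t[\xi]=c+\int_0^tZ\,dB-R_t(\eta)$.
\item The bounded Lipschitz functions of finitely many values of $B$ are dense in $L^1_G$, and they have the representation \eqref{rep}.
\end{enumerate}

\begin{Corollary}\label{C:Peng}
\begin{enumerate}[\upshape(i)]
\item If $\xi\in\Lip_p$ for some $p<2$, then the identity in \eqref{rep} holds under every $P^\ba$, with the continuous functionals $Z=\nabla v$ and $\eta=\nabla^2v$.
\item The representation \eqref{rep} fails for a convex Lipschitz $\xi$, and for a $\xi\in\Cinf(\W)$. For these data, the nondecreasing process in the decomposition of $\hat\E_t[\xi]$ given in \cite{STZ,Song11} is not absolutely continuous. So no choice of integrability class for $\eta$ restores the representation.
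\end{enumerate}
\end{Corollary}
\begin{proof}
Part (i) is \eqref{Ito} with $\partial^A_tv=-G(\nabla^2v)$. For (ii), take the data of Theorem \ref{T:sing} and a constant control $a\in[q_-,q_0]$. By (G1) and the uniqueness of the Doob--Meyer decomposition, the nondecreasing process coincides under $P^a$ with the regret. By \eqref{mass}, it charges a Lebesgue null set with positive probability. This is impossible for $R(\eta)$.
\end{proof}

In $L^1_G$ the failure is the rule rather than the exception. Fix a constant $a\in[q_-,1)$, and put $\bar v_\xi(t):=\E^{P^a}\hat\E_t[\xi]$. By (G2), the function $\bar v_\xi$ is absolutely continuous whenever \eqref{rep} holds.

\begin{Proposition}\label{P:generic}
For $\xi$ in a dense $G_\delta$ subset of $L^1_G$, the function $\bar v_\xi$ is continuous, nonincreasing, nonconstant and purely singular. In particular, \eqref{rep} holds only on a meagre set.
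\end{Proposition}
\begin{proof}
Let $\mathcal D$ be the set of $\xi$ of the form \eqref{rep} in which $\eta$ is a bounded step process of $M^1_G$, equal to $1$ on some initial interval. We have $|R_T(\eta)-R_T(\eta')|\le\int_0^T|\eta-\eta'|\,ds$. So (G3) shows that $\mathcal D$ is dense. For $\xi\in\mathcal D$, the function $\bar v_\xi=c-\E^{P^a}R_\cdot(\eta)$ is continuous, nonincreasing and nonconstant. By (G1),
\[
\sup_t|\bar v_\xi(t)-\bar v_{\xi'}(t)|\le\hat\E|\xi-\xi'| .
\]
Hence $\bar v_\xi$ is continuous and nonincreasing for every $\xi\in L^1_G$.

For $n\ge2$, let $O_n$ be the set of $\xi$ with the following property: there are finitely many disjoint intervals, of total length at most $T/n$, over which the total decrease of $\bar v_\xi$ is strictly greater than $(1-1/n)(\bar v_\xi(0)-\bar v_\xi(T))$. The set $O_n$ is open. If $\xi\in\bigcap_nO_n$, then $\bar v_\xi$ is nonconstant and purely singular. By Baire's theorem, it remains to prove that $O_n$ is dense.

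Let $\xi\in\mathcal D$, with $|\eta|\le M$, and let $h>0$. Refine the partition $(t_j)$ of $\eta$ so that its mesh is at most $h$. Let $\chi$ equal $n$ on the first $n$th part of each cell, and $0$ on the rest. We define a step process $\mu\ge0$ cell by cell. Put $D_t:=\int_0^t(\mu_s-1)\,dR_s(\eta)$ and, on $(t_j,t_{j+1}]$,
\[
\mu:=1+\big(1-|D_{t_j}|/h\big)^+(\chi-1).
\]
Then $\mu\eta$ is a bounded step process of $M^1_G$. Since $G$ is positively homogeneous, $R(\mu\eta)=R(\eta)+D$.

On each cell $D$ changes by at most $2Mh$, and it stays constant once $|D_{t_j}|\ge h$. Hence $|D_T|\le(1+2M)h$ quasi-surely.

Under $P^a$, the density of $R(\eta)$ is constant on each cell, and $\chi-1$ has mean zero there. By induction, $D_{t_j}=0$ for all $j$, and so $\mu=\chi$, $P^a$-a.s. Therefore $\xi':=\xi-D_T$, which satisfies \eqref{rep} with $\mu\eta$ in place of $\eta$, has two properties. The function $\bar v_{\xi'}$ has the same positive total decrease as $\bar v_\xi$, and it decreases only where $\chi=n$. So $\xi'\in O_n$. As $h$ is arbitrary, $O_n$ is dense.
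\end{proof}

\subsection*{Further developments}
Two questions are left open. Remark \ref{R:p=2} excludes classical solutions at the endpoint $p=2$, but we do not know whether data in $\Lip_2$ always give Sobolev solutions. Also, Theorem \ref{T:sing} allows cylindrical noise, whereas Theorem \ref{T:reg} relies on the Evans--Krylov theorem and is proved only for finite-dimensional noise.

\section*{Appendix}

\begin{proof}[\textbf{Proof of Lemma \ref{L:iter}}]
The argument is the iteration of \cite{Safonov,Caffarelli,Wang}. We use the interior Evans--Krylov estimate \cite{Krylov,Wang} in the following scaled form. Let $\tilde F$ be convex with the given ellipticity constants and $\tilde F(0)=0$. Let $u$ be a continuous viscosity solution of $\partial_su+\tilde F(D^2u)=0$ in $Q_r$, with $|u|\le M$. Then $u$ is a classical solution in $Q_{r/2}$. If $\mathcal Tu$ is its Taylor polynomial of parabolic degree $2$ at the origin, then
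\[
|u(0)|+r|Du(0)|+r^2|D^2u(0)|\le C_1M,\qquad\sup_{Q_{\mu r}}|u-\mathcal Tu|\le C_1M\mu^{2+\bar\alpha}\quad(\mu\le1/2).
\]
Here $C_1$ and $\bar\alpha$ depend only on $d$ and the ellipticity constants.

After scaling and subtracting a constant, we may assume that $r_0=1$ and $V(0,0)=0$. Fix $\mu\le1/2$ with $4C_1\mu^{2+\bar\alpha}\le\mu^\gamma$, and put $N':=2\mu^{-\gamma}N$. We construct polynomials
\[
P_k=c_k+z_k\cdot y+\tfrac12\Gamma_ky\cdot y-F(\Gamma_k)s\qquad\text{such that}\qquad|V-P_k|\le N'\mu^{k\gamma}\ \text{ on }Q_{\mu^k}.
\]
Take $P_0:=-F(0)s$. Given $P_k$, the function $u:=h_{\mu^k}-P_k$ solves the equation with the operator $\tilde F:=F(\cdot+\Gamma_k)-F(\Gamma_k)$. It is bounded by $2N'\mu^{k\gamma}$ on $Q_{\mu^k}$. The polynomial $P_{k+1}:=P_k+\mathcal Tu$ has the required form, because $u$ satisfies its equation at the origin. On $Q_{\mu^{k+1}}$,
\[
|V-P_{k+1}|\le N\mu^{k\gamma}+2C_1N'\mu^{k\gamma}\mu^{2+\bar\alpha}\le N'\mu^{(k+1)\gamma}.
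\]
Moreover,
\[
|c_{k+1}-c_k|+\mu^k|z_{k+1}-z_k|+\mu^{2k}|\Gamma_{k+1}-\Gamma_k|\le2C_1N'\mu^{k\gamma}.
\]
Thus $c_k\to V(0,0)=0$, and $z_k$ converges to some $z$. Put $\Gamma:=\lim\Gamma_k$ if $\gamma>2$, and $\Gamma:=0$ if $\gamma<2$. In both cases, summing geometric series gives
\[
|c_k|+\mu^k|z_k-z|+\mu^{2k}|\Gamma_k-\Gamma|\le CN\mu^{k\gamma}.
\]
The case $k=0$ bounds $z$ and $\Gamma$. Since $F$ is Lipschitz, we also obtain
\[
\big|V-z\cdot y-\tfrac12\Gamma y\cdot y+F(\Gamma)s\big|\le CN\mu^{k\gamma}\qquad\text{on }Q_{\mu^k}.
\]
On $Q_{\mu^k}\setminus Q_{\mu^{k+1}}$ we have $|y|+\sqrt s\ge\mu^{k+1}$, and the lemma follows.
\end{proof}

\end{document}
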